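# On the Low-Power Asymptotic Capacity of the Pure-Loss Optical Channel under Measurement-Length Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study coherent-state communication over the pure-loss optical channel when the receiver may apply an arbitrary quantum measurement, but only to $N$ modes at a time. When the mean photon number $\mathcal E$ per mode is small, photon counting is known to fall short of the Holevo capacity by about $\log\log\frac1{\mathcal E}$ nats per photon. We determine how long a joint measurement must be to remove this loss. For fixed $N$, the optimal photon efficiency is $\log\frac1{\mathcal E}-\log\log\frac1{\mathcal E}+\log\frac2e+o(1)$, which photon counting attains. The loss remains $\log\log\frac1{\mathcal E}+O(1)$ for $N=O(1/\mathcal E)$, and it diverges whenever $N=o(\mathcal E^{-1}\log^2\frac1{\mathcal E})$. This last length is tight up to a factor $\log\log\frac1{\mathcal E}$.

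## 1 Introduction

In photon-starved optical links, the main figure of merit is the photon efficiency, i.e., the number of nats carried by each received photon. With $\mathcal E$ received photons per mode, the pure-loss channel has Holevo capacity $g(\mathcal E)=(1+\mathcal E)\log(1+\mathcal E)-\mathcal E\log\mathcal E$, and coherent states (laser pulses) achieve it [1]. Writing $L=\log\frac1{\mathcal E}$, we have

$$\frac{g(\mathcal E)}{\mathcal E}=L+1+o(1).\tag{1}$$

The known receivers that attain (1) measure many modes jointly. Photon counting instead produces a Poisson channel, whose photon efficiency is [2], [3]

$$L-\log L+O(1).\tag{2}$$

The second term matters in practice. At 10 bits per photon, it costs a factor of about 26 in the rate per mode [6].

Earlier work has approached this gap from two sides. The first is to analyze particular receivers. Neither the Dolinar receiver [4], Gaussian receivers [5], nor symbolwise feedback displacement with photon counting [6] improves on (2). Bounds for individual measurements on weak constellations are given in [7]. Rosati, Mari and Giovannetti [8] reduced adaptive interferometric receivers to the best single-mode measurement. They left the optimization over that measurement open, and noted that joint decoding had not been proved necessary.

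The second is to study joint measurements of finite length. Chung, Guha and Zheng [9] asked how the capacity grows with the number $N$ of jointly measured modes when classical outer coding is unrestricted, and they proved a lower bound. Second-order coding rates at fixed power are derived in [10], [11]. Those rates concern a single measured block at a prescribed error probability, with no outer code. To our knowledge, no converse for arbitrary measurements and arbitrary coherent-state inputs has shown the term $-\log L$ to be necessary, even for $N=1$.

This paper gives such a converse. For fixed $N$, no measurement beats photon counting by more than $o(1)$ nats per photon. For $N=O(1/\mathcal E)$, the optimum is still (2). To come within a constant of (1), a length of order $L^2/\mathcal E$ is necessary, and the length $(L^2\log L)/\mathcal E$ is sufficient.

We use the method by which Li [12] found the exact low-SNR capacity of the Gaussian and Poisson intensity channels. Its converse is a duality bound whose auxiliary distribution follows a nominal output law, but reserves a tuned mass for a rare tail set (see also [2], [3]). Its achievability part sends rare pulses just above the detection threshold and applies Fano's inequality. The outcomes of a general quantum measurement have no natural tail, and our main new step is to construct one from the measurement itself.

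Section 2 sets up the model. Section 3 states and proves the results, and Section 4 lists what remains open. Two lemmas are proved in the appendices.

**Notation:** Logarithms are natural, and $\log^+z=\max\{\log z,0\}$. Mutual information is $\mathsf I(\cdot;\cdot)$, binary entropy is $\mathsf H_{\rm b}(\cdot)$, and $\mathsf D(W\|R)=\sum_yW(y)\log\frac{W(y)}{R(y)}$, also for unnormalized $R$. Asymptotic symbols refer to $\mathcal E\to0^+$. The letter $c$ denotes an absolute constant that may change from line to line. For a vector $z$ we write $[z]=|z\rangle\langle z|$. We use the Cauchy–Schwarz inequality also in the operator form $[\sum_ib_iz_i]\le(\sum_i|b_i|^2)\sum_i[z_i]$.

## 2 Channel Model

The state space of $N$ modes is $\bigoplus_{n\ge0}\mathcal H_n$. The $n$-photon space $\mathcal H_n$ is the symmetric subspace of $(\mathbb C^N)^{\otimes n}$, of dimension

$$d_n=\frac{N(N+1)\cdots(N+n-1)}{n!}.$$

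We write $\Pi_n$ for the projector onto $\mathcal H_n$, and $P$ for the orthogonal projection that symmetrizes a tensor.

Loss only rescales the amplitude of a coherent state, so we take the input to be the received amplitude $x\in\mathbb C^N$. Write $x=\sqrt s\,u$ with $\|u\|=1$. The received state is

$$|x\rangle=\sum_{n\ge0}\sqrt{p_n}\,u^{\otimes n},\qquad p_n=e^{-s}\frac{s^n}{n!}.\tag{3}$$

The input distribution is arbitrary, subject to

$$\mathsf E\|X\|^2\le K,\qquad K=N\mathcal E.\tag{4}$$

The receiver applies an arbitrary positive operator-valued measure (POVM) to the block. Mutual information is a supremum over finite partitions of the outcomes, and splitting the POVM elements into rank-one terms cannot reduce it. We may therefore assume that

$$W(y|x)=|\langle v_y|x\rangle|^2,\qquad\sum_y[v_y]=I,\tag{5}$$

for countably many nonzero vectors $v_y$. With unrestricted classical coding across blocks, the capacity per mode is [9]

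$$\mathsf C_N(\mathcal E)=\frac1N\sup\mathsf I(X;Y),\tag{6}$$

where the supremum is over all POVMs and all inputs satisfying (4). The gap to the Holevo capacity, in nats per photon, is

$$\mathsf G_N(\mathcal E)=\frac{g(\mathcal E)-\mathsf C_N(\mathcal E)}{\mathcal E}\ge0.\tag{7}$$

Using $m$ blocks independently shows that $\mathsf G_{mN}\le\mathsf G_N$.

We need two standard bounds. The first is the duality bound [13]: for every nonnegative $R$ with $\sum_yR(y)\le1$,

$$\mathsf I(X;Y)\le\mathsf E\,\mathsf D\big(W(\cdot|X)\|R\big).\tag{8}$$

For the second, let $\sigma$ be a positive trace-class operator and put $R_\sigma(y)=\langle v_y|\sigma|v_y\rangle$, so that $\sum_yR_\sigma(y)=\operatorname{Tr}\sigma$. Monotonicity of quantum relative entropy under measurement [14] gives

$$\mathsf D\big(W(\cdot|x)\|R_\sigma\big)\le-\langle x|\log\sigma|x\rangle.\tag{9}$$

## 3 Main Result

### 3.1 Measurements of Fixed Length

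**Theorem 1.** *For every fixed $N\ge1$,*

$$\lim_{\mathcal E\to0^+}\left\{\frac{\mathsf C_N(\mathcal E)}{\mathcal E}-L+\log L\right\}=\log2-1.\tag{10}$$

The theorem consists of the two inequalities

$$\mathsf C_N(\mathcal E)/\mathcal E\le L-\log L+\log2-1+o(1),\tag{11}$$

$$\mathsf C_N(\mathcal E)/\mathcal E\ge L-\log L+\log2-1+o(1),\tag{12}$$

which are proved in Sections 3.1.1 and 3.1.2.

#### 3.1.1 Proof of Eq. (11)

We start from a variant of the usual comparison between relative entropy and Hellinger distance (see, e.g., [15]).

**Lemma 1.** *Let $T>1$ and $\kappa(T)=\frac{T\log T-T+1}{(\sqrt T-1)^2}$. If $a,b\in\mathbb C$ and $Q>0$ satisfy $|a|^2\le Q$ and $|b|^2\le TQ$, then*

$$|b|^2\log\frac{|b|^2}{Q}\le|b|^2-|a|^2+\kappa(T)|b-a|^2.\tag{13}$$

*Proof:* See Appendix A.

We choose $R=R_\sigma$, where $\sigma$ is nearly the vacuum and has a geometric tail:

$$\sigma=\sum_n\tau_n\Pi_n,\qquad \tau_n=\begin{cases}1-N\mathcal E-L^{-1/4}\mathcal E,&n=0,\\ \mathcal E,&n=1,\\ L^{-1/4}\mathcal E\,(2N)^{-n},&n\ge2.\end{cases}\tag{14}$$

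Since $d_n\le N^n$, we have $\operatorname{Tr}\sigma\le1$.

Fix $x$. Put $b_y=\langle v_y|x\rangle$, $a_y=\sqrt{p_0}\langle v_y|0\rangle$ and $Q_y=(p_0/\tau_0)R(y)$. Then $|a_y|^2\le Q_y$. By Cauchy–Schwarz, $|b_y|^2\le R(y)\sum_np_n/\tau_n\le TQ_y$, where

$$T=\max\left\{e^{L/2},\ 1+\frac s{\mathcal E}\left(1+2N^2L^{1/4}se^{2Ns}\right)\right\}.\tag{15}$$

By (5), both $\sum_y(|b_y|^2-|a_y|^2)$ and $\sum_y|b_y-a_y|^2$ equal $1-e^{-s}$. Also, $1+\kappa(T)-\log T\to0$ as $T\to\infty$. Summing (13) over $y$ and adding $\log(p_0/\tau_0)$ therefore yields

$$\mathsf D\big(W(\cdot|x)\|R\big)\le(1-e^{-s})\big(\log T+o(1)\big)-s+N\mathcal E\big(1+o(1)\big),\tag{16}$$

uniformly in $x$ and in the POVM.

We claim that, uniformly in $s>0$,

$$\frac{1-e^{-s}}s\log T\le L-\log L+\log2-1+o(1).\tag{17}$$

This is clear if $T=e^{L/2}$, so suppose that the second term in (15) is the larger one.

If $s\le L^{-1/2}$, then $\log T=L+\log s+o(1)$ and $(1-e^{-s})/s=1-(1-o(1))s/2$. Since $s\log s\to0$, the left side of (17) is at most

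$$L+\log s-\big(1-o(1)\big)\frac{sL}2+o(1).$$

Now (17) follows from $\max_s(\log s-\beta s)=-\log\beta-1$.

If $s>L^{-1/2}$, then $\log T\le L+\log L+c_N(1+s)$, where $c_N$ depends only on $N$. We also have $(1-e^{-s})/s\le1-L^{-1/2}/3$ and $(1-e^{-s})(1+s)\le2s$. The left side of (17) is thus at most $L-\sqrt L/3+\log L+2c_N$, and (17) holds again.

Substituting (17) into (16), we obtain

$$\mathsf D\big(W(\cdot|x)\|R\big)\le s\big(L-\log L+\log2-2+o(1)\big)+N\mathcal E\big(1+o(1)\big).$$

Together with (4) and (8), this gives (11). ∎

#### 3.1.2 Proof of Eq. (12)

This direction is known: it follows from the analysis of pulse-position modulation in [4]. We include a short calculation.

It suffices to take $N=1$. Send a pulse of energy $s=2/L$ with probability $\pi=\mathcal E/s$, send the vacuum otherwise, and test whether a photon arrives. With $q=1-e^{-s}$ and $\mathsf H_{\rm b}(z)=z\log\frac ez+O(z^2)$,

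$$\begin{aligned}\mathsf I(X;Y)&=\mathsf H_{\rm b}(\pi q)-\pi\mathsf H_{\rm b}(q)=\pi q\log\frac1\pi+O(\pi q^2)\\&=\mathcal E\left(1-\frac1L+O(L^{-2})\right)\left(L+\log\frac2L\right)+O(\mathcal E/L).\end{aligned}$$

This gives (12). ∎

### 3.2 Measurements of Growing Length

Recall that $K=N\mathcal E$ is the mean number of photons in a measured block. Define

$$\Lambda=\frac L{\sqrt{1+K}},\qquad f(z)=\log z-5\log\log(z+e).$$

**Theorem 2.** *There is an absolute constant $c$ such that, for all sufficiently small $\mathcal E$ and all $N\ge1$,*

$$\mathsf G_N(\mathcal E)\ge F_0-c,\qquad F_0=\begin{cases}\log\Lambda,&K\le L^{1/4},\\ f(\Lambda),&K>L^{1/4}.\end{cases}\tag{18}$$

*Moreover, with $s_*=\max\{K,L^2\log L\}$, uniformly in $N$,*

$$\mathsf G_N(\mathcal E)\le\log\frac{s_*}K+2\sqrt{\frac{L^2\log L}{s_*}}+o(1).\tag{19}$$

Theorem 1 also gives $\mathsf G_N\le\mathsf G_1=\log L+O(1)$. Combining these bounds yields the following.

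**Corollary 3.** *Let $N$ depend on $\mathcal E$.*

1. *If $N=O(1/\mathcal E)$, then $\mathsf G_N=\log L+O(1)$.*
2. *If $N\le L^{o(1)}/\mathcal E$, then $\mathsf G_N/\log L\to1$.*
3. *If $N=o(L^2/\mathcal E)$, then $\mathsf G_N\to\infty$.*
4. *If $N\ge(L^2\log L)/\mathcal E$, then $\mathsf G_N\le2+o(1)$. If $N\mathcal E/(L^2\log L)\to\infty$, then $\mathsf G_N\to0$.*

Eq. (18) is proved in Section 3.2.1, and Eq. (19) in Section 3.2.2.

#### 3.2.1 Proof of Eq. (18)

In photon counting, a very informative outcome identifies a few modes that hold much of the signal energy. Further photons then often land in the same modes and carry nothing new. The next lemma gives a version of this effect for every measurement vector: if $v$ has a large overlap with $u^{\otimes n}$, then its marginals partly predict $j$ further photons.

**Lemma 2.** *Let $n\ge1$ and $0<t\le1$. Let $v\in\mathcal H_n$ and $u\in\mathbb C^N$ be unit vectors with $|\langle v|u^{\otimes n}\rangle|^2\ge t^n$, and let $\omega_m$ be the reduced state of $v$ on $m$ tensor factors. Let $1\le r\le j$ be integers such that $r\le\lceil n/\log(e/t)\rceil$, and such that either $r=1$ or $r\le tj/100$. Then there is a vector $\varphi\in\mathcal H_j$ with*

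$$\langle u^{\otimes j}|\varphi\rangle=1,\qquad\|\varphi\|^2\le2+\frac e{tj},\qquad[\varphi]\le64^rt^{-n}\sum_{m=\lceil r/2\rceil}^rP(\omega_m\otimes\Pi_{j-m})P.\tag{20}$$

*Proof:* See Appendix B.

The last operator in (20) does not depend on $u$, so it can be built into an auxiliary distribution.

We may assume $K\ge1$. Otherwise, we group $\lceil1/K\rceil$ blocks, which does not increase the gap and changes $F_0$ by a bounded amount. Then $\ell:=\log N\ge L$. Fix a POVM as in (5).

**The auxiliary distribution.** Let $\hat v_{y,n}=\Pi_nv_y/\|\Pi_nv_y\|$, and let $\omega_{y,n,m}$ be its reduced state on $m$ factors. Both are taken to be zero if $\Pi_nv_y=0$. For integers $1\le r\le j\le\ell$ and $k\ge0$, define operators on $\mathcal H_j$ and $\mathcal H_{k+j}$ by

$$B_y^{j,r}=\sum_{n\ge r}2^{-n}\sum_{m=\lceil r/2\rceil}^rP(\omega_{y,n,m}\otimes\Pi_{j-m})P,\qquad\Theta^{j,r}_{k+j}=\sum_yP\big([\Pi_kv_y]\otimes B_y^{j,r}\big)P.\tag{21}$$

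The operators $\Theta$ play the role of the tail set, and we first bound their traces. Put $\rho=\lceil r/2\rceil$ and $n=k+j$. We have $\operatorname{Tr}B_y^{j,r}\le r2^{1-r}d_{j-\rho}\le d_{j-\rho}$ and $\sum_y\|\Pi_kv_y\|^2=d_k$. The formula for $d_n$ gives $d_ad_b\le2^{a+b}d_{a+b}$ and $d_{m-1}\le(m/N)d_m$. Hence

$$\operatorname{Tr}\Theta_n^{j,r}\le d_kd_{j-\rho}\le2^n\left(\frac nN\right)^\rho d_n\le(2e)^nN^{-r/4}d_n,\tag{22}$$

where the last step uses $n^\rho\le\rho^\rho e^n$ and $\rho\le\ell\le\sqrt N$.

We choose $R=R_\sigma$, now with

$$\sigma=\sum_{n\ge0}\tau_n\Big(\Pi_n+\sum_{1\le r\le j\le\min\{n,\ell\}}N^{r/4}\,\Theta_n^{j,r}\Big),\qquad\tau_n=\frac1{2\cdot32^n\,d_n}.\tag{23}$$

By (22), $\operatorname{Tr}\sigma\le\frac12\sum_n32^{-n}\big(1+n^2(2e)^n\big)<1$.

Fix an input $x=\sqrt s\,u$. Abbreviate $W=W(\cdot|x)$, and put $S=s+1$ and $\lambda=\ell/\sqrt S$. We have $\log d_n\le n+n\log(1+N/n)$, and the right side is concave in $n$. Dropping the operators $\Theta$ and using (9) therefore gives the basic bound

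$$\mathsf D(W\|R)\le-\sum_np_n\log\tau_n\le s\log\Big(1+\frac Ns\Big)+cS.\tag{24}$$

We will improve it to

$$\mathsf D(W\|R)\le s\log\Big(1+\frac Ns\Big)-sF(s)+cS,\qquad F(s)=\begin{cases}\log\lambda,&S\le\sqrt\ell,\\ f(\lambda),&S>\sqrt\ell.\end{cases}\tag{25}$$

**Choice of parameters.** Let $\lambda_0$ be a sufficiently large absolute constant. If $\lambda<\lambda_0$ or $s<\ell^{-1/2}$, then $sF(s)\le cS$, and (25) follows from (24). We thus assume $\lambda\ge\lambda_0$ and $s\ge\ell^{-1/2}$, and set

$$\delta=\begin{cases}S/(s\lambda),&S\le\sqrt\ell,\\ (\log\lambda)^5/\lambda,&S>\sqrt\ell,\end{cases}\qquad\Delta=\log\frac1\delta,\qquad j=\lceil\sqrt s\,\rceil,\qquad r=\max\Big\{1,\Big\lfloor\frac{\delta j}{100}\Big\rfloor\Big\}.$$

In the first case $\delta\le2\ell^{-1/4}$. So in both cases $6\le\Delta\le\log\lambda$ and $r\le j\le\min\{S,\ell\}$. Furthermore,

$$s\Delta\ge sF(s)-1,\qquad\delta j\ell\ge\frac{S^2}{2s},\qquad r\ell\ge\frac{S^2\Delta^4}s.\tag{26}$$

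The first inequality uses $s\log(1+1/s)\le1$. The second uses $\delta\ge S/(s\lambda)$ and $j\ge\sqrt{S/2}$. For the third, if $S\le\sqrt\ell$, then $S^2\Delta^4/s\le4\sqrt\ell\,(\log\ell)^4\le\ell$. If $S>\sqrt\ell$, then

$$r\ell\ge\frac{\delta j\ell}{200}\ge\frac{S(\log\lambda)^5}{300}\ge2S\Delta^4\ge\frac{S^2\Delta^4}s.$$

From now on we omit the superscripts $j,r$, and set $\Theta_n=0$ for $n<j$.

**A comparison operator.** Define

$$\beta_n=\tau_n(2\delta)^{-n}e^{-n^2/S},\qquad J_n=\frac{\tau_n}{\beta_n}N^{r/4}\Theta_n,\qquad\sigma'=\sum_n\beta_n\big([u^{\otimes n}]+J_n\big).$$

The trace-class operator $\sigma'$ depends on $x$, and serves only to estimate $\mathsf D(W\|R)$. Let

$$o_n(y)=|\langle\hat v_{y,n}|u^{\otimes n}\rangle|^2,\qquad Z(y)=\sup_n\log^+\Big(o_n(y)\,\delta^{-n}e^{-n^2/S}\Big).$$

Since $|\langle v_y|u^{\otimes n}\rangle|^2=o_n(y)\langle v_y|\Pi_n|v_y\rangle$, a termwise comparison with (23) shows that $R_{\sigma'}(y)\le e^{Z(y)}R(y)$. By (9),

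$$\mathsf D(W\|R)\le\mathsf E_WZ-\langle x|\log\sigma'|x\rangle.\tag{27}$$

To bound the last term, consider a unit vector $z$ and an operator $J\ge0$ in finite dimension, and put $V=[z]+J$. Take inverses and logarithms on the support of $V$. From $V\ge[z]$ we get $\langle z|V^{-1}|z\rangle\le1$. Jensen's inequality then gives $\langle z|\log(I+V^{-1})|z\rangle\le\log2$. Since $\log V=\log(I+V)-\log(I+V^{-1})$ and the logarithm is operator monotone,

$$\langle z|\log V|z\rangle\ge\langle z|\log(I+J)|z\rangle-\log2.$$

We apply this on each $\mathcal H_n$, and write

$$\gamma_n=\langle u^{\otimes n}|\log(I+J_n)|u^{\otimes n}\rangle\ge0,\qquad\bar\gamma=\sum_np_n\gamma_n<\infty.$$

Using (24), (27) and $\sum_np_nn^2=sS$, we obtain

$$\mathsf D(W\|R)\le s\log\Big(1+\frac Ns\Big)-s\Delta+cS+\mathsf E_WZ-\bar\gamma.\tag{28}$$

It remains to show that the gain $\bar\gamma$ from the tail pays for $\mathsf E_WZ$.

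**Outcomes with a large overlap.** Put

$$\theta(y)=\max\{o_n(y)^{1/n}:S/\Delta\le n\le S\Delta\}.$$

In the definition of $Z$, terms with $n<S/\Delta$ are at most $S$, and terms with $n>S\Delta$ vanish. For the remaining terms we maximize $n\log(\theta/\delta)-n^2/S$ over $n$. This gives

$$Z(y)\le S+\frac S4\Big(\log^+\frac{\theta(y)}\delta\Big)^2.\tag{29}$$

Fix $t\in[\delta,1]$. Let $\mathcal G=\{y:\theta(y)\ge t\}$ and $\pi(t)=W(\mathcal G)$. We claim that

$$\pi(t)^2\le\Big(3+\frac e{tj}\Big)\frac{\chi\bar\gamma}\Gamma,\qquad\text{where}\quad\chi=\sum_{k\ge0}\frac{p_k^2}{p_{k+j}},\quad\Gamma=\frac{r\ell}8.\tag{30}$$

We may assume $\pi(t)>0$. For each $y\in\mathcal G$, choose $n\in[S/\Delta,S\Delta]$ with $o_n(y)\ge t^n$. Lemma 2 applies to $\hat v_{y,n}$, because $t\ge\delta$ and

$$\frac n{\log(e/t)}\ge\frac S{\Delta(1+\Delta)}\ge\delta S\ge\delta j.$$

It provides a vector $\varphi_y$ satisfying (20). Since $(2/t)^n\le e^{2S\Delta^2}$, we have

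$$[\varphi_y]\le AB_y,\qquad A=64^re^{2S\Delta^2}.$$

Put $b_y=\langle v_y|x\rangle/\sqrt{\pi(t)}$, so that $\sum_{y\in\mathcal G}|b_y|^2=1$, and define

$$\psi=\sum_{y\in\mathcal G}b_yv_y,\qquad\Phi_k=\sum_{y\in\mathcal G}b_y\,(\Pi_kv_y)\otimes\varphi_y,\qquad\mu_k=|\langle u^{\otimes k}|\psi\rangle|.$$

By (5), the map $(z_y)\mapsto\sum_yz_yv_y$ is the adjoint of an isometry. It is therefore a contraction, and remains so when tensored with the identity on $\mathcal H_j$. Hence

$$\sum_k\mu_k^2\le1,\qquad\sum_k\|\Phi_k\|^2\le2+\frac e{tj},\qquad\sqrt{\pi(t)}=\langle x|\psi\rangle\le\sum_k\sqrt{p_k}\,\mu_k.\tag{31}$$

Because $\langle u^{\otimes j}|\varphi_y\rangle=1$, we also have $|\langle u^{\otimes(k+j)}|P\Phi_k\rangle|=\mu_k$.

Cauchy–Schwarz and (21) give $[P\Phi_k]\le A\Theta_{k+j}$. Moreover, $\tau_n/\beta_n\ge2^ne^{-S\Delta^2/4}$. From $r\ell\ge S\Delta^4$ and $\Delta\ge6$ we get, for large $\ell$,

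$$\frac{r\ell}4-r\log64-\frac94S\Delta^2\ge\Gamma.$$

Therefore $J_{k+j}\ge2^{k+1}e^\Gamma[P\Phi_k]$.

Let $\nu_k=\|\Phi_k\|^2+2^{-k-1}$, so that $\nu_k\ge\|P\Phi_k\|^2$. The logarithm is operator monotone, and $\log(1+az)/z$ decreases in $z$ for $a>0$. Whenever $\mu_k\ne0$, it follows that

$$\gamma_{k+j}\ge\mu_k^2\,\frac{\log\big(1+2^{k+1}e^\Gamma\|P\Phi_k\|^2\big)}{\|P\Phi_k\|^2}\ge\mu_k^2\,\frac{\log\big(1+2^{k+1}e^\Gamma\nu_k\big)}{\nu_k}\ge\frac{\mu_k^2\,\Gamma}{\nu_k}.$$

Thus, for every $k$,

$$\sqrt{p_k}\,\mu_k\le\Gamma^{-1/4}\,(\mu_k^2)^{1/4}\,\nu_k^{1/4}\,(p_{k+j}\gamma_{k+j})^{1/4}\Big(\frac{p_k^2}{p_{k+j}}\Big)^{1/4}.$$

Summing over $k$, and applying Hölder's inequality and (31), proves (30).

The factorial moments of the Poisson distribution give

$$\chi=s^{-j}\sum_kp_k\frac{(k+j)!}{k!}=\sum_{i=0}^j\binom ji^2\frac{i!}{s^i}.$$

This equals $S/s$ when $s\le1$, and is at most $e^{j^2/s}\le e^4$ when $s>1$. So $\chi\le e^4S/s$ in all cases. Integrating (30), we find

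$$\mathsf E_W\Big(\log^+\frac\theta\delta\Big)^2=\int_0^\Delta2z\,\pi(\delta e^z)\,dz\le c\sqrt{\frac{S\bar\gamma}{s\,r\ell}}\Big(\Delta^2+\frac1{\sqrt{\delta j}}\Big)\le c\sqrt{\frac{\bar\gamma}S},$$

where the last step uses the second and third inequalities in (26). By (29),

$$\mathsf E_WZ\le S+c\sqrt{S\bar\gamma}\le\bar\gamma+cS.$$

Substituting this into (28), and using the first inequality in (26), proves (25).

**Averaging over the input.** We first check that, for all $s$,

$$F(s)\ge F_0-\log^+\frac sK-c.\tag{32}$$

Since $\ell\ge L$ and $S/(1+K)\le\max\{1,s/K\}$, we have $\log\lambda\ge\log\Lambda-\frac12\log^+(s/K)$.

If $K>L^{1/4}$, then (32) follows from $F(s)\ge f(\lambda)$ and the elementary bound $f(z')\ge f(z)-\log^+(z/z')-c$, which holds for all $z,z'>0$.

If $K\le L^{1/4}$, then (32) is immediate for $S\le\sqrt\ell$. For $S>\sqrt\ell$ we have $s/K\ge\ell^{1/4}/2$. Hence $5\log\log(\lambda+e)\le\frac12\log(s/K)+c$, and (32) follows as well.

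Next, for $s\le N$,

$$s\log\Big(1+\frac Ns\Big)+s\log^+\frac sK\le s\log\frac{2N}K+s\log^+\frac Ks\le s(L+\log2)+K.$$

Combining this with (25), (32) and $K\ge1$ gives

$$\mathsf D\big(W(\cdot|x)\|R\big)\le s(L-F_0)+c(s+K).\tag{33}$$

For $s>N$, (33) follows directly from (24), because $F_0\le L$. The distribution $R$ does not depend on $x$, so (4) and (8) yield $\mathsf C_N(\mathcal E)/\mathcal E\le L-F_0+c$. Since $g(\mathcal E)/\mathcal E\ge L$, we obtain (18). ∎

#### 3.2.2 Proof of Eq. (19)

As in [12], we send rare signals just above a decoding threshold. Here each signal is a whole block, taken from a code of random directions of the kind used in [10], [11]. Let

$$s=s_*,\qquad k=\big\lfloor s-2\sqrt{s\log L}\big\rfloor,\qquad M=\lceil d_k/L^2\rceil.$$

Draw independent uniform unit vectors $u_1,\dots,u_M\in\mathbb C^N$, and use the codewords $\sqrt s\,u_m$.

The receiver first measures the total photon number. By the Chernoff bound, the result is below $k$ with probability at most $e^{-(s-k)^2/(2s)}\le L^{-2}$. In that case the receiver declares an error. Otherwise it discards all but $k$ photons, which leaves the state $u_m^{\otimes k}$.

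Let $Q_m$ project onto the span of $u_1^{\otimes k},\dots,u_m^{\otimes k}$, with $Q_0=0$. The receiver measures the orthogonal projectors $Q_m-Q_{m-1}$, completed by $I-Q_M$. For message $m$, this step fails with probability $\|Q_{m-1}u_m^{\otimes k}\|^2$. The average of $[u_m^{\otimes k}]$ is $\Pi_k/d_k$, so this probability has mean at most $(m-1)/d_k\le L^{-2}$.

Some code thus has average error probability at most $2L^{-2}$. By Fano's inequality, its mutual information under uniform messages satisfies

$$I_{\rm code}\ge(1-2L^{-2})\log M-\log2.$$

Put $\beta=\log(eN/s)=L+1-\log(s/K)$. From $d_k\ge N^k/k!$ and $k!\le e\sqrt s\,(s/e)^k$, we get $\log M\ge k\beta-\log(e\sqrt s\,L^2)$. Since $\beta\le L+1$ and $s\ge L^2\log L$,

$$\frac{I_{\rm code}}s\ge\beta-2\sqrt{\frac{L^2\log L}s}-o(1),\tag{34}$$

uniformly in $N$. (If $\beta\le0$, this holds trivially.)

Finally, send a uniformly chosen codeword with probability $K/s$, and the vacuum otherwise. This input satisfies (4). Whether a codeword was sent is a function of $X$, so the chain rule gives $\mathsf I(X;Y)\ge(K/s)I_{\rm code}$. Hence $\mathsf C_N(\mathcal E)/\mathcal E\ge I_{\rm code}/s$, and (19) follows from (1) and (34). ∎

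## 4 Conclusion

With coherent-state inputs, the $\log\log\frac1{\mathcal E}$ loss of photon counting is shared by every measurement on $O(1/\mathcal E)$ modes. Reducing it to a constant requires blocks of $\mathcal E^{-1}(\log\frac1{\mathcal E})^{2+o(1)}$ modes, and such blocks suffice.

Two finer points remain open. The necessary and the sufficient lengths differ by a factor of order $\log L$. Also, for $N=L^\gamma/\mathcal E$ with $0<\gamma<2$, our bounds only place $\mathsf G_N/\log L$ asymptotically between $1-\gamma/2$ and $\min\{1,2-\gamma\}$. Nonclassical transmitted states, and receivers that keep quantum information from one block to the next, are outside our model.

## Appendix A: Proof of Lemma 1

Let $h(w)=2w^2\log w-w^2+1$. Then $h(1)=h'(1)=0$, and $h''(w)=4\log w+4$ is increasing. By Taylor's formula,

$$\kappa(w^2)=\frac{h(w)}{(w-1)^2}=\int_0^1(1-z)\,h''\big(1+z(w-1)\big)\,dz$$

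is increasing in $w$, starting from $\kappa(0)=1$. Since $|b-a|\ge\big||b|-|a|\big|$, we may take $a,b\ge0$, not both zero.

If $b^2\le Ta^2$, then $Q\ge a^2$ gives

$$b^2\log\frac{b^2}Q-b^2+a^2\le a^2h(b/a)\le\kappa(T)(b-a)^2.$$

If $b^2>Ta^2$, note that the right side of (13) decreases in $a$ on $[0,b]$. It is therefore at least its value at $a=b/\sqrt T$, which is $b^2\log T$. The left side is at most $b^2\log T$. ∎

## Appendix B: Proof of Lemma 2

The choice of $k$ below parallels the passage to a spread subfamily in work on sunflowers [16]. Removing excitations with a low-degree polynomial is a device familiar from proofs of area laws [17].

Let $v_m\in\mathcal H_{n-m}$ be the contraction of $v$ with $u^{\otimes m}$. Then $1=\|v_0\|^2\ge\dots\ge\|v_n\|^2\ge t^n$. Let $k$ maximize $(e/t)^m\|v_m\|^2$ over $0\le m\le n$. Comparing with $m=n$ gives $(e/t)^k\ge e^n$, and so $k\ge r$. Maximality also gives $\|v_{k-m}\|^2\le(e/t)^m\|v_k\|^2$.

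Put $\xi=v_k/\|v_k\|$. For $0\le m\le r$, let $w_m\in\mathcal H_m$ be the contraction of $v/\|v_k\|$ with the unit vector $u^{\otimes(k-m)}\otimes\xi$. Then $w_0=1$, and contracting $w_m$ with $u$ gives $w_{m-1}$. Moreover,

$$\|w_m\|^2\le(e/t)^m,\qquad[w_m]\le\|v_k\|^{-2}\omega_m\le t^{-n}\omega_m.\tag{35}$$

Let $a$ be the annihilation operator of the mode $u$. Thus $aw_m=\sqrt m\,w_{m-1}$, and $a^\dagger z=\sqrt{m+1}\,P(z\otimes u)$ for $z\in\mathcal H_m$. Expand $w_r$ in the number states of this mode:

$$w_r=\sum_{i=0}^r|r-i\rangle\otimes\zeta_i.$$

Here $\zeta_i$ has $i$ photons in the modes orthogonal to $u$, and $\zeta_0=1$. The component of $a^{r-i}w_r=\sqrt{r!/i!}\;w_i$ with no photon in mode $u$ is $\sqrt{(r-i)!}\,|0\rangle\otimes\zeta_i$. By (35),

$$\|\zeta_i\|^2\le\binom ri\Big(\frac et\Big)^i.\tag{36}$$

Let $d=\lfloor r/2\rfloor$ and $q(z)=\prod_{h=1}^d(1-z/h)$. Then $q(0)=1$, $q(i)=0$ for $1\le i\le d$, and $|q(i)|=\binom{i-1}d\le2^i$ for $i>d$. Define

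$$\varphi=\sqrt{\frac{r!}{j!}}\,(a^\dagger)^{j-r}q(r-a^\dagger a)\,w_r=\sum_{i=0}^rq(i)\sqrt{\frac{r!\,(j-i)!}{j!\,(r-i)!}}\;|j-i\rangle\otimes\zeta_i.\tag{37}$$

The term $i=0$ shows that $\langle u^{\otimes j}|\varphi\rangle=1$.

The fraction under the last square root is at most $(r/j)^i$. By (36),

$$\|\varphi\|^2\le1+\sum_{i=d+1}^rq(i)^2\binom ri\Big(\frac{er}{tj}\Big)^i.$$

For $r=1$, the right side is $1+e/(tj)$. Otherwise $r\le tj/100$, and $\binom ri\le2^r\le4^i$ for $i>d$. The sum is then at most $\sum_{i\ge1}(16e/100)^i<1$. This proves the norm bound in (20).

For the operator bound, Newton's interpolation formula gives $q(r-z)=\sum_{h=0}^db_h\binom zh$, with $|b_h|\le2^h\max_{0\le i\le r}|q(i)|\le4^r$. Substituting $\binom{a^\dagger a}h=(a^\dagger)^ha^h/h!$ into (37), we obtain

$$\varphi=\sum_{h=0}^db_h\binom rh\,P\big(w_{r-h}\otimes u^{\otimes(j-r+h)}\big).$$

The squared coefficients sum to at most $64^r$, and $m=r-h$ ranges from $\lceil r/2\rceil$ to $r$. Cauchy–Schwarz, (35) and $[u^{\otimes(j-m)}]\le\Pi_{j-m}$ now give the last bound in (20). ∎
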